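\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\fg}{\mathfrak g}\nc{\fn}{\mathfrak n}\nc{\fk}{\mathfrak k}\nc{\fp}{\mathfrak p}
\nc{\hg}{\widehat{\mathfrak g}_{\mathrm{crit}}}
\nc{\cG}{\check G}\nc{\cB}{\check B}\nc{\cn}{\check{\mathfrak n}}
\nc{\tN}{\widetilde{\mathcal N}}
\nc{\CA}{\mathcal A}\nc{\CE}{\mathcal E}\nc{\CL}{\mathcal L}
\nc{\CO}{\mathcal O}\nc{\CP}{\mathcal P}\nc{\CR}{\mathcal R}
\nc{\An}{\mathcal A_{\mathrm{nilp}}}
\nc{\bB}{\mathbf B}\nc{\bC}{\mathbf C}\nc{\bD}{\mathbf D}\nc{\bE}{\mathbf E}\nc{\bH}{\mathbf H}
\nc{\BM}{\mathbb M}\nc{\BV}{\mathbb V}\nc{\BW}{\mathbb W}
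\nc{\sF}{\mathsf F}\nc{\sT}{\mathsf T}\nc{\sZ}{\mathsf Z}\nc{\sk}{\mathsf k}
\nc{\Fl}{\mathrm{Fl}}\nc{\St}{\mathrm{St}}\nc{\MOp}{\mathrm{MOp}}
\nc{\Hom}{\on{Hom}}\nc{\RHom}{\on{RHom}}\nc{\Ext}{\on{Ext}}
\nc{\Perf}{\on{Perf}}\nc{\Coh}{\on{Coh}}\nc{\QCoh}{\on{QCoh}}
\nc{\Sym}{\on{Sym}}\nc{\gr}{\on{gr}}\nc{\wgt}{\on{wt}}
\nc{\ppart}{(\!(t)\!)}

\begin{document}

\title[Localization on the affine flag variety]
{A short proof of critical level localization on the affine flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\ssec{}

Let $G$ be a simply connected semi-simple group and $\Fl=G\ppart/I$ its affine flag variety.
The global sections of a critically twisted D-module on $\Fl$ form a module over the affine
algebra $\hg$. The center acts on this module through the ring of functions on the scheme $X$ of
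$\cG$-opers with a nilpotent singularity.

Frenkel and Gaitsgory \cite{FG} turned this construction into a localization theorem. The derived
category of D-modules on $\Fl$ lives over the stack $Y=\cn/\cB$, and it can be base changed along the
residue map $X\to Y$. They proved that the functor of sections then becomes fully faithful. They
deduced that it is a t-exact equivalence on the objects equivariant under the pro-unipotent radical
$I^0$ of $I$, and that $I^0$-equivariant modules are described by sheaves on Miura opers.
These are Main Theorems 1, 2 and 3 of \cite{FG}. We give a short proof of the first, and then
deduce the other two.

\ssec{Earlier proofs}

The proof of full faithfulness in \cite{FG} goes through the affine Grassmannian. A graded Nakayama
lemma reduces the problem to regular opers. A comparison between D-modules on $\Fl$ and on the
Grassmannian (Main Theorem 4 of \cite{FG}) and its compatibility with sections then reduce it to the
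Grassmannian theorem of \cite{FG2}. That theorem rests on the $\Ext$ computation of \cite{FT}.

Raskin later reproved the Grassmannian theorem \cite[Theorem 7.16.1]{Ra2}, and Raskin and Yang
\cite{RY} showed that the Grassmannian functor is an equivalence. Recently Nam \cite{Na} obtained a
related equivalence at the Iwahori level, with no condition on the center. He combines
Bezrukavnikov's equivalence \cite{Be} with a temperedness argument.

\ssec{The method}

Let $\Phi(F_1,F_2)$ be the cone of the map on $\RHom$ that we want to be an isomorphism. We show
that it vanishes in two steps.

First we treat the basic Iwahori--Whittaker D-module $\Delta$. On the geometric side, its
endomorphism complex after base change is $\CO(X)$ by \cite{AB}. We compute the other side directly,
using a filtration on the enveloping algebra whose associated graded is a Heisenberg algebra. The
computation comes down to the Poincar\'e lemma.

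The second step is half a page long. Convolving $F_2$ with a Wakimoto sheaf does not change $\Phi$,
because line bundles on $X$ are trivial. A certain family of the complexes $\Phi$ is uniformly bounded
below. Invariance under one Wakimoto sheaf, together with the first step, improves any such bound by
$1$. So all these complexes are zero.

\medskip

This argument uses neither the affine Grassmannian theorem nor \cite{FT}, \cite{Be} or the
affine Skryabin theorem of \cite{Ra1}. In particular Main Theorem 4 of \cite{FG} is not needed, and
we do not reprove it. From \cite{FG} we take only the construction of the categories and of the functor,
which is needed to state the theorems.

\ssec{Origin of the ideas}

Testing a functor on Whittaker objects is an established technique; see \cite[Sect. 8]{FG},
\cite{Ra2} and \cite{Na}. Our second step is related to the use of positive braids in \cite{BL}, and
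to the way invariance under Wakimoto sheaves excludes partially integrable objects in \cite{ABBGM}
and \cite{FG2}.

The result of the first step is close to Main Theorem 6.3.2 of \cite{FG2} and to a special case of
\cite{Ra1}. Our proof adapts Skryabin's finite-dimensional argument \cite{Sk}, and the filtration is
suggested by Losev's decomposition theorem \cite{Lo}.

The deduction of Main Theorems 2 and 3 follows the outline of \cite{FG}, with shortcuts. We
indicate the borrowed arguments where they occur.

\ssec{Contents}

Part I sets up the problem. Sect.~\ref{s:setup} contains the statements, and Sect.~\ref{s:hecke}
lists what we need about convolution.

Part II contains the proofs. In Sect.~\ref{s:ff} we reduce Main Theorem~\ref{mt1} to the computation
for $\Delta$, which is carried out in Sect.~\ref{s:whit}. Main Theorems~\ref{mt2} and~\ref{mt3} are
proved in Sects.~\ref{s:iw} and~\ref{s:miura}.

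\ssec{Notation}

The ground field $\sk$ is algebraically closed of characteristic zero. Derived categories are
understood as DG categories, and D-modules are critically twisted. The \emph{thick} subcategory
generated by some objects is obtained from them by shifts, cones and direct summands.

We write $B\subset G$ for the Borel subgroup defining $I$, and $\fn$ for the nilradical of its Lie
algebra. We put $d=\dim G/B$. The Weyl group is $W$, and $t_\lambda$ is the translation by a coweight
$\lambda$ in the affine Weyl group. The standard and costandard D-modules on $\Fl$ are $j_{x,!}$ and
$j_{x,*}$, and $\delta=j_{e,!}$. The Wakimoto sheaves satisfy
$J_\lambda\star J_\mu=J_{\lambda+\mu}$, and for $\lambda$ dominant
$$J_\lambda=j_{t_\lambda,*},\qquad J_{-\lambda}=j_{t_{-\lambda},!}.$$
The line bundles $\CL^\lambda$ on $\cG/\cB$ are ample for regular dominant $\lambda$. We use the
same symbol for their pull-backs to $Y=\cn/\cB=\tN/\cG$, where $\tN$ is the Springer resolution
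for $\cG$.

\bigskip

\centerline{\bf\large Part I: Constructions}

\section{The functor of sections and its base change}\label{s:setup}

In this section we recall the objects constructed in \cite[Sects. 1--4 and 23]{FG} and state the
theorems.

\ssec{}

Let $\bD^f$ be the bounded derived category of finitely generated D-modules on $\Fl$, and $\bD$ its
ind-completion, with the usual t-structure. Let $\bH$ be the $I$-equivariant version of $\bD^f$. It is
monoidal under convolution and acts on $\bD^f$ on the right.

Arkhipov and Bezrukavnikov \cite{AB} construct a monoidal functor $\sF:\Perf(Y)\to\bH$. It sends
$\CL^\lambda$ to $J_\lambda$, and for $V\in\on{Rep}(\cG)$ it sends $V\otimes\CO_Y$ to the central
sheaf $Z_V$ of \cite{Ga}. Through $\sF$, the category $\bD^f$ is a category over $Y$.

\ssec{}

Write $X=\on{Spec}\sZ$. The ring $\sZ$ is a polynomial ring in countably many variables, and the
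residue map $r:X\to Y$ is smooth and affine \cite[Sect. 2.18]{FG2}. Let $\CA$ be the abelian category
of smooth $\hg$-modules, and $\An\subset\CA$ the subcategory where the center acts through $\sZ$.
Let $\BV_m\in\CA$ be induced from the trivial $t^m\fg[[t]]$-module.

Let $\bC^f\subset D^b(\An)$ consist of the objects whose image in $D(\CA)$ lies in the thick
subcategory generated by the $\BV_m$. Its ind-completion $\bC$ has a t-structure compatible with
filtered colimits, and $\bC^+=D^+(\An)$.

Derived global sections define $\Gamma:\bD^f\to\bC^f$, whose ind-extension is left t-exact. We have
$\Gamma(F)=F\star\BM$, where $\BM=\Gamma(\delta)$ is the Verma module of highest weight $-2\rho$. There
are isomorphisms
\begin{equation}\label{eigen}
\sF(\CE)\star\BM\simeq r^*\CE\underset{\sZ}\otimes\BM,\qquad \CE\in\Perf(Y).
\end{equation}
The structure of a functor over $Y$ on $\Gamma$ is obtained from them by convolving on the left.

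\ssec{}

Put $\bD^f_X=\Perf(X)\otimes_{\Perf(Y)}\bD^f$, and let $\bD_X$ be its ind-completion. Since $r$ is
affine, $\bD_X$ is the category of $r_*\CO_X$-modules in $\bD$. Thus we have adjoint functors
$r^*:\bD\rightleftarrows\bD_X:r_*$ with
$$r_*r^*F=F\star\CR,\qquad \CR:=\sF(r_*\CO_X).$$
The functor $\Gamma$ extends to a functor $\Gamma_X:\bD^f_X\to\bC^f$ over $X$, with
$\Gamma_X\circ r^*=\Gamma$.

\begin{mainthm}\label{mt1}
The functor $\Gamma_X:\bD^f_X\to\bC^f$ is fully faithful.
\end{mainthm}

\ssec{}

We equip $\bD_X$ with the t-structure whose connective part is generated by the objects $r^*F$,
where $F\in\bD^f$ satisfies $F\star J_\nu\in\bD^{\le0}$ for all $\nu$.

Let $\bB\subset\bD_X$ be the cocomplete subcategory generated by the objects $r^*j_{x,!}$. It is the
base change of the $I^0$-equivariant part of $\bD$. Let $D^+(\An)^{I^0}$ consist of the complexes with
$I^0$-integrable cohomology, and let $\bC^{I^0}\subset\bC$ be the cocomplete subcategory it generates.

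\begin{mainthm}\label{mt2}
The subcategories $\bB$ and $\bC^{I^0}$ are stable under truncation, and $\Gamma_X$ induces a t-exact
equivalence $\bB\simeq\bC^{I^0}$.
\end{mainthm}

Finally, let $\St=\widetilde{\check\fg}\times_{\check\fg}\tN$ be the Steinberg scheme. The scheme of
Miura opers with a nilpotent singularity is $\MOp=X\times_Y\St/\cG$.

\begin{mainthm}\label{mt3}
There is an equivalence $D^+(\QCoh(\MOp))\simeq D^+(\An)^{I^0}$ over $X$. Both it and its inverse have
cohomological amplitude bounded by $d$.
\end{mainthm}

\section{Recollections on convolution}\label{s:hecke}

\ssec{}\label{ss:conv}

Let $\bE$ be $\bD$ or $\bC$. Write $\bE^{+,I}$ for the bounded below $I$-equivariant derived category,
and $\RHom^I$ for morphisms in it. We use the formalism of \cite[Sect. 22]{FG2}.

The category $\bH$ acts on $\bE^{+,I}$. Each $F\in\bD^f$ defines a functor
$F\star-:\bE^{+,I}\to\bE^+$ of finite cohomological amplitude. Its right adjoint is $F^\vee\star-$,
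where $F^\vee$ is the dual D-module on $I\backslash G\ppart$ \cite[Proposition 22.22]{FG2}.
Convolution is associative. Hence these functors, and the adjunction between them, commute with
convolution on the right by $I$-equivariant objects of $\bD$ or $\bC$.

\ssec{}\label{ss:std}

The following facts are standard; see \cite[Sect. 3]{AB} and \cite[Theorem 1]{Ga}.
\begin{itemize}
\item We have $j_{x,!}\star j_{y,!}=j_{xy,!}$ when the lengths add, and $j_{x,!}$ is invertible with
inverse $j_{x^{-1},*}$.
\item On $\bH$, the functor $j_{x,!}\star-$ is left t-exact, while $j_{x,*}\star-$ and
$-\star j_{x,*}$ are right t-exact.
\item Each $J_\lambda$ lies in the heart. Convolution with $Z_V$ on either side is t-exact on $\bH$.
\end{itemize}
Let $\lambda$ be dominant and $w\in W$. Then $\ell(wt_{-\lambda})=\ell(t_{-\lambda})+\ell(w)$, and for
regular $\lambda$ also $\ell(t_{-\lambda}w)=\ell(t_{-\lambda})-\ell(w)$. Hence
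\begin{align}
j_{w,!}\star J_{-\lambda}&=j_{wt_{-\lambda},!}, \label{len1}\\
J_{-\lambda}\star j_{w,*}&=j_{t_{-\lambda}w,!}\qquad(\lambda\text{ regular}). \label{len2}
\end{align}

\ssec{}

Fix a non-degenerate character $\psi$ of $\fn$, and view it as a character of $I^0$. Let $\Delta$ be the
irreducible $(I^0,\psi)$-equivariant D-module supported on $G/B\subset\Fl$.

\begin{thm}[{\cite[Proposition 2 and Theorem 3]{AB}}]\label{AB}
The functor $\Delta\star-:\bH\to\bD^f$ is t-exact. The functor $\CE\mapsto\Delta\star\sF(\CE)$ is an
equivalence from $\Perf(Y)$ onto the full subcategory of $(I^0,\psi)$-equivariant objects of $\bD^f$.
\end{thm}

In \cite{AB} the opposite Iwahori subgroup is used on the left. The two conventions differ by a left
translation.

\bigskip

\centerline{\bf\large Part II: Proofs}

\section{Full faithfulness of $\Gamma_X$}\label{s:ff}

In this section we deduce Main Theorem~\ref{mt1} from the following statement, which is proved in
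Sect.~\ref{s:whit}.

\ssec{}

Put $\Pi=\Gamma(\Delta)$.

\begin{prop}\label{endPi}
The map $\sZ\to\RHom_{\bC}(\Pi,\Pi)$ is an isomorphism.
\end{prop}

\ssec{The comparison map}

Let $\CP$ be the set of all convolution products $j_{x_1,!}\star\dots\star j_{x_n,!}$.

\begin{lem}\label{Rbound}
The object $\CR$ is bounded, and $P\star\CR\in\bD^{\ge-d}$ for all $P\in\CP$.
\end{lem}

\begin{proof}
View $r_*\CO_X$ as a $\cB$-equivariant $\CO(\cn)$-module $E$. It has the Koszul resolution with terms
$\CO(\cn)\otimes\Lambda^k\cn^*\otimes E$, $0\le k\le d$. Each term is a filtered union of vector bundles
filtered by the $\CL^\lambda$. So $\sF$ sends it to a filtered union of successive extensions of the
$J_\lambda$. Now use that $J_\lambda$ lies in the heart and $P\star-$ is left t-exact.
\end{proof}

\sssec{}

By \eqref{eigen}, $\CR\star\BM=r^*r_*\CO_X\otimes_\sZ\BM$, which lies in the heart since $r$ is flat.
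The counit $r^*r_*\CO_X\to\CO_X$ gives a map of $I$-equivariant modules $a:\CR\star\BM\to\BM$. For
$F_1,F_2\in\bD^f$, the map induced by $\Gamma_X$ on $\RHom(r^*F_1,r^*F_2)$ is the composition
\begin{equation}\label{comp}
\RHom(F_1,F_2\star\CR)\to\RHom(F_1\star\BM,F_2\star\CR\star\BM)
\overset{a}\to\RHom(F_1\star\BM,F_2\star\BM).
\end{equation}
Denote its cone by $\Phi(F_1,F_2)$. The objects $r^*F$ generate $\bD^f_X$ as a thick subcategory, so
Main Theorem~\ref{mt1} asserts that $\Phi=0$.

Up to isomorphism, $\Phi(F_1,F_2)$ depends only on $r^*F_1$ and $r^*F_2$. Every line bundle on $X$ is
trivial, so
\begin{equation}\label{Jinv}
r^*(F\star J_\nu)\simeq r^*F,\qquad \Phi(F_1,F_2\star J_\nu)\simeq\Phi(F_1,F_2).
\end{equation}

\sssec{}

Let $A\in\bH$, and let $K\in\bD^{+,I}$ be bounded with finite-dimensional support. Formula \eqref{comp},
with $\RHom^I$ in place of $\RHom$, defines a complex $\Phi^I(A,K)$. That formula involves only
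convolution on the right and the map $a$. By Sect.~\ref{ss:conv} we therefore have
\begin{align}
\Phi(F_1\star A,F_2)&\simeq\Phi^I(A,F_1^\vee\star F_2), \label{adj}\\
\Phi^I(P\star A,P\star K)&\simeq\Phi^I(A,K)\qquad\text{for invertible }P\in\bH. \label{inv}
\end{align}
Moreover, for any vector space $V$,
\begin{equation}\label{sums}
\Phi^I(\delta,K\otimes V)\simeq\Phi^I(\delta,K)\otimes V.
\end{equation}
Indeed, $\delta$ and $\BM$ are compact, and for bounded below targets $\Ext_I$ is computed from $\Ext$
by the convergent spectral sequence with terms $H^p(\mathrm{pt}/I)\otimes\Ext^q$.

\ssec{The Whittaker kernel}

Put $\Theta=\Delta^\vee\star\Delta$. It is holonomic and supported on $G/B$, so it belongs to $\bH$.
Let $\Theta'$ be the cone of the unit $\delta\to\Theta$.

\begin{lem}\label{Theta}
The object $\Theta'$ is a finite successive extension of objects $j_{w,*}[-n]$ with $w\in W$ and
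$n\ge0$.
\end{lem}

\begin{proof}
By Theorem~\ref{AB}, $\RHom^I(j_{w,!},\Theta)=\RHom(\Delta\star j_{w,!},\Delta)$ lies in degrees
$\ge0$. Hence $\Theta\in\bH^{\ge0}$. The unit is non-zero and $\delta$ is irreducible, so
$\delta\to H^0(\Theta)$ is injective, and $\Theta'\in\bH^{\ge0}$. Now filter $\Theta'$ by the
$*$-extensions of its $!$-restrictions to the Schubert cells of $G/B$.
\end{proof}

\begin{prop}\label{temp}
We have $\Phi(F_1,F\star\Theta)=0$ for all $F_1,F\in\bD^f$.
\end{prop}

\begin{proof}
By Theorem~\ref{AB}, $\RHom(r^*\Delta,r^*\Delta)=R\Gamma(Y,r_*\CO_X)=\sZ$. Since $\Gamma_X$ is
$\sZ$-linear, Proposition~\ref{endPi} gives $\Phi(\Delta,\Delta)=0$.

Let $A\in\bH$. By Theorem~\ref{AB} again, $\Delta\star A\simeq\Delta\star\sF(\CE)$ for some
$\CE\in\Perf(Y)$. So $r^*(\Delta\star A)\simeq r^*\CE\otimes_\sZ r^*\Delta$ lies in the thick
subcategory generated by $r^*\Delta$, and $\Phi(\Delta\star A,\Delta)=0$. By \eqref{inv} and
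\eqref{adj}, for every $x$,
$$\Phi^I(\delta,j_{x,*}\star\Theta)\simeq\Phi^I(j_{x^{-1},!},\Delta^\vee\star\Delta)
\simeq\Phi(\Delta\star j_{x^{-1},!},\Delta)=0.$$

Finally, \eqref{adj} gives $\Phi(F_1,F\star\Theta)\simeq\Phi^I(\delta,K\star\Theta)$ with
$K=F_1^\vee\star F$. The complex $K$ is bounded, $I$-equivariant and supported on finitely many cells.
So it is a finite successive extension of shifts of objects $j_{x,*}\otimes V$, and we conclude by
\eqref{sums}.
\end{proof}

\ssec{Proof of Main Theorem~\ref{mt1}}

Fix $F_1,F_2\in\bD^f$. The complexes
\begin{equation}\label{family}
\Phi(F_1,F_2\star P),\qquad P\in\CP,
\end{equation}
are bounded below uniformly in $P$. Indeed, $P$ and $P\star\CR$ lie in degrees $\ge-d$, the functor
$F_2\star-$ has finite amplitude, $\Gamma$ is left t-exact, and $F_1$ and $\Gamma(F_1)$ are bounded
above.

Suppose that all the complexes \eqref{family} lie in degrees $\ge m$. Fix a regular dominant $\lambda$
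and $P\in\CP$. By \eqref{Jinv} and Proposition~\ref{temp},
$$\Phi(F_1,F_2\star P)\simeq\Phi(F_1,F_2\star P\star J_{-\lambda})
\simeq\Phi(F_1,F_2\star P\star J_{-\lambda}\star\Theta')[-1].$$
By Lemma~\ref{Theta} and \eqref{len2}, the right-hand side is a successive extension of complexes
$$\Phi(F_1,F_2\star P\star j_{t_{-\lambda}w,!})[-n-1],\qquad w\in W,\ n\ge0.$$
Since $P\star j_{t_{-\lambda}w,!}\in\CP$, these lie in degrees $\ge m+1$.

Thus all the complexes \eqref{family} lie in degrees $\ge m+1$. By induction they all vanish. Taking
$P=\delta$ gives $\Phi(F_1,F_2)=0$. \qed

\section{The Whittaker module}\label{s:whit}

In this section we prove Proposition~\ref{endPi}. The argument is purely algebraic.

\ssec{The center}\label{ss:center}

Let $Q_i$ be homogeneous generators, of degrees $d_i$, of the invariant polynomials on $\fg$. Identify
$\fg\ppart$ with its dual by $\on{Res}\,(\cdot,\cdot)\,dt/t$. By \cite{FF} (see \cite{Fr} and
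\cite[Sect. 7.1]{FG2}), the center is a completed polynomial ring on elements $S_{i,n}$,
$n\in\mathbb Z$, with the following properties.
\begin{itemize}
\item[(Z1)] The element $S_{i,n}$ has PBW order $d_i$ and degree $n$ in $t$. Its symbol is the
coefficient of $t^{-n}$ in $Q_i(A(t))$, as a function of $A(t)\in\fg\ppart$.
\item[(Z2)] On $t\fg[[t]]$-invariant vectors, the $S_{i,0}$ act through generators of the center of
$U(\fg)$. We add constants so that these generators kill the trivial module. Then $\An$ consists of
the modules killed by all $S_{i,n}$ with $n\ge0$, and $\sZ=\sk[S_{i,n}]_{n<0}$.
\item[(Z3)] For $m\ge1$, the module $\BV_m$ is killed by the $S_{i,n}$ with $n>(m-1)d_i$. It is flat
over the polynomial ring on the remaining generators (\cite[Theorem 3.7.9]{BD}, \cite{EF}).
\end{itemize}

For $N\in\CA$, let $K^\bullet(N)$ be the Koszul complex $N\otimes\Lambda^\bullet(\xi_{i,n})_{n\ge0}$
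with differential $\sum S_{i,n}\xi_{i,n}$. The sum is finite on each vector.

\begin{lem}\label{koszul}
If $K^\bullet(N)$ has cohomology only in degree $0$, then for $N'\in\An$
$$\Ext^\bullet_{\CA}(N',N)=\Ext^\bullet_{\An}(N',H^0K^\bullet(N)).$$
\end{lem}

\begin{proof}
The functor $H^0K^\bullet$ is right adjoint to the exact embedding $\An\to\CA$. So it suffices to show
that the $H^qK^\bullet$ are its derived functors, that is, that they vanish on injectives for $q>0$.

Let $E\in\CA$ be injective. Then $K^\bullet(E)$ is the increasing union of the subcomplexes
$\Hom(K_m,E)$, where $K_m$ is the homological Koszul complex of $\BV_m$ for the elements $S_{i,n}$ with
$0\le n\le(m-1)d_i$. By (Z3), $K_m$ has homology only in degree $0$.
\end{proof}

\ssec{A filtration}

Let $f$ be the principal nilpotent element with $\psi=(f,\cdot)$ on $\fn$. Extend $\psi$ to the linear
form $\on{Res}\,(f,\cdot)\,dt/t$ on $\fg\ppart$. By Kostant \cite{Ko1}, the elements $p_i=dQ_i(f)$
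form a basis of the centralizer $\fg^f$. The height of $p_i$ is $1-d_i<0$.

Fix an integer $h$ greater than twice the height of every root, and put
$\wgt(xt^n)=\on{ht}(x)+hn$. The elements of positive weight span $\fk=\on{Lie}(I^0)$ topologically. Let
$\fp$ be the span of those of weight $\le0$. The form $\psi$ is supported in weight $1$.

Let $U$ be the enveloping algebra of $\fg[t,t^{-1}]$ at the critical level. For homogeneous $x$, put
$$x'=x-\psi(x)\in U,\qquad \deg x=1-2\wgt(x).$$
Degrees are negative on $\fk$ and positive on $\fp$, and each degree occurs with finite multiplicity.
Let $U_{\le j}$ be the span of the products $x_1'\cdots x_k'$ with $\sum\deg x_a\le j$. Define
$U(\fk)_{\le j}$ similarly.

We have $\deg[x,y]=\deg x+\deg y-1$, and the Kac--Moody cocycle vanishes unless $\deg x+\deg y=2$.
Hence
\begin{equation}\label{heis}
[x',y']\equiv\psi([x,y])\pmod{U_{\le\deg x+\deg y-1}},
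\end{equation}
where $\psi([x,y])=0$ unless $\deg x+\deg y=0$. It follows that $U_{\le j}$ is spanned by PBW monomials
of degree $\le j$, ordered by increasing weight. In particular $\gr U(\fk)=\Sym\fk$, and
\begin{equation}\label{negdeg}
U_{\le-j}\subset U\cdot U(\fk)_{\le-j}\qquad\text{for }j>0.
\end{equation}

\begin{lem}\label{symbol}
The difference $S_{i,n}-p_it^n$ is a convergent sum of monomials of degree less than $\deg(p_it^n)$.
\end{lem}

\begin{proof}
By (Z1), $S_{i,n}$ is a sum of ordered monomials $x_1\cdots x_s$ with $s\le d_i$ and total weight $hn$.
Substitute $x_a=x_a'+\psi(x_a)$. A term with $k$ primed factors has $s-k$ scalar factors, each coming
from weight $1$. So its degree is $2s-k-2hn$.

The terms with $s=d_i$ and $k=0$ add up to the value of the symbol at $f$, which is $0$. The terms with
$s=d_i$ and $k=1$ add up to its differential at $f$, which is $p_it^n$, of degree $2d_i-1-2hn$. All other
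terms have smaller degree.
\end{proof}

\ssec{Whittaker modules}

For $N\in\CA$, let $N_j$ be the subspace killed by $U_{\le-j-1}$. Then $N_j=0$ for $j<0$, and
$U_{\le i}N_j\subset N_{i+j}$. By \eqref{negdeg}, for $j\ge0$ the space $N_j$ is also the subspace
killed by $U(\fk)_{\le-j-1}$. In particular $\omega(N):=N_0$ is the space of vectors on which $\fk$
acts by $\psi$.

Let $\CA^\psi$ consist of the modules with $N=\bigcup N_j$; these are the $(I^0,\psi)$-integrable ones.
It is closed under subquotients and direct sums in $\CA$, so it has enough injectives. Let $\fk^*$ be
the continuous dual of $\fk$, graded so that the dual of $x$ has degree $-\deg x$.

\begin{lem}\label{grN}
For $N\in\CA^\psi$ there is a graded embedding $\gr N\subset\Sym(\fk^*)\otimes\omega(N)$, equal to the
identity in degree $0$. Under it, $x'$ acts as the derivative $\partial_x$ for $x\in\fk$, and $y\in\fp$
acts as multiplication by the linear form $\psi([\cdot,y])$.
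\end{lem}

\begin{proof}
Send $v\in N_j$ to the map $\gr_{-j}U(\fk)\to\omega(N)$, $u\mapsto uv$. This map vanishes exactly when
$v\in N_{j-1}$, which gives the embedding and the formula for $x'$.

Let $y\in\fp$ be homogeneous, and let $u=x_1'\cdots x_k'\in U(\fk)$ have degree $-j-\deg y$. Then
$uv=0$, so by \eqref{heis}
$$uyv=[u,y]v=\sum_a\psi([x_a,y])\,x_1'\cdots\widehat{x_a'}\cdots x_k'\,v.$$
This is the formula for $y$.
\end{proof}

Choose a homogeneous basis of a graded complement to $\fg^f[t^{-1}]$ in $\fp$. Let $\sT\subset U(\fp)$
be the span of the ordered monomials in this basis.

\begin{cor}\label{skr}
If $N\in\CA^\psi$ is killed by the $S_{i,n}$ with $n>0$, then the action map
$\sT\otimes\omega(N)\to N$ is bijective. In particular, $\omega$ is exact on $\CA^\psi\cap\An$.
\end{cor}

\begin{proof}
Put $\fk^f=t\fg^f[[t]]$. By Lemma~\ref{symbol}, $\gr N$ is killed by the derivatives along $\fk^f$. So
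it lies in $\Sym((\fk/\fk^f)^*)\otimes\omega(N)$.

The form $\psi([x,y])$ has radical $\fg^f\ppart$ and vanishes on $\fk$ and on $\fp$. So it pairs
$\fk/\fk^f$ perfectly with $\fp/\fg^f[t^{-1}]$. By Lemma~\ref{grN}, the action map is bijective on
associated graded spaces. The filtrations are exhaustive and bounded below, so the map is bijective.
\end{proof}

\sssec{}\label{sss:Pi}

Let $\BW\in\CA^\psi$ be induced from the character $\psi$ of $\fk$, and let $1$ be its generator. By
Lemma~\ref{symbol}, the $S_{i,n}$ with $n>0$ kill $1$, hence all of $\BW$. For the filtration
$U_{\le j}\cdot1$ we have $\gr\BW=\Sym\fp$, and $S_{i,n}$ with $n\le0$ acts on it as multiplication by
$p_it^n$. Therefore
\begin{equation}\label{Wfree}
\BW\simeq\sT\otimes\sk[S_{i,n}]_{n\le0}.
\end{equation}

For a D-module $F$ on $G/B$, the module $\Gamma(F)$ is induced from the $\fg[[t]]$-module
$\Gamma(G/B,F)$. By \cite{BB}, $\Gamma(G/B,\Delta)$ is an irreducible Whittaker module with trivial
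central character. By \cite{Ko2}, it is therefore the quotient of $U(\fg)\otimes_{U(\fn)}\sk_\psi$ by
the augmentation ideal of the center. So (Z2) and \eqref{Wfree} give
$$\Pi=\BW\Big/\sum_iS_{i,0}\BW\simeq\sT\otimes\sZ.$$
Hence $\Hom(\Pi,N)=\omega(N)$ for $N\in\An$. Comparing with Corollary~\ref{skr}, we get
$\Hom(\Pi,\Pi)=\omega(\Pi)=\sZ$.

\ssec{Vanishing of higher $\Ext$}

It remains to treat the positive degrees. We begin with injective objects.

\begin{lem}\label{inj}
Let $E$ be an injective object of $\CA^\psi$. Then $\Ext^q_\CA(\Pi,E)=0$ and $H^qK^\bullet(E)=0$ for
$q>0$.
\end{lem}

\begin{proof}
Induction is an exact functor from $(I^0,\psi)$-integrable $\fk$-modules to $\CA^\psi$. So $E$ is
injective among such $\fk$-modules. Since $E_j=\Hom_\fk(U(\fk)/U(\fk)_{\le-j-1},E)$, it follows that
the embedding of Lemma~\ref{grN} is onto:
$$\gr E=\Sym(\fk^*)\otimes\omega(E).$$

By Shapiro's lemma, $\Ext^\bullet_\CA(\BW,E)$ is the cohomology of the Chevalley complex
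$E\otimes\Lambda^\bullet\fk^*$, in which $x\in\fk$ acts by $x'$. Filter this complex by total degree.
The filtration is exhaustive and bounded below, and the bracket term of the differential lowers the
degree. So the associated graded is the polynomial de Rham complex of $\fk$ with coefficients in
$\omega(E)$. Thus $\Ext^q_\CA(\BW,E)=0$ for $q>0$.

By \eqref{Wfree}, the Koszul complex of $\BW$ for the elements $S_{i,0}$ resolves $\Pi$. Hence
$\Ext^\bullet_\CA(\Pi,E)$ is computed by the Koszul complex
$$L^\bullet=\omega(E)\otimes\Lambda^\bullet(\xi_{i,0}).$$
This complex is obtained by applying $\Hom(-,E)$ to a resolution inside $\CA^\psi$. So it has no
cohomology in positive degrees, which proves the first assertion.

For the second, filter $K^\bullet(E)$ by giving $\xi_{i,n}$ the degree $-\deg(p_it^n)$ for $n>0$, and
$\xi_{i,0}$ the degree $0$. The central element $S_{i,0}$ preserves each $E_j$ and acts on $\gr E$
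through the factor $\omega(E)$. For $n>0$, the element $S_{i,n}$ acts on $\gr E$ as
$\partial_{p_it^n}$. So $\gr K^\bullet(E)$ is the tensor product of $L^\bullet$ and the de Rham complex
of $\fk$ along $\fk^f$. Both factors have cohomology only in degree $0$.
\end{proof}

\sssec{Proof of Proposition~\ref{endPi}}

We show that $\Ext^q_{\An}(\Pi,N)=0$ for all $q>0$ and all $N\in\CA^\psi\cap\An$. Embed $N$ in an
injective object $E$ of $\CA^\psi$. Then $N\subset E':=H^0K^\bullet(E)$, and by Lemmas~\ref{koszul}
and~\ref{inj} we have $\Ext^q_{\An}(\Pi,E')=0$ for $q>0$. Therefore
$$\Ext^1_{\An}(\Pi,N)=\on{coker}\big(\omega(E')\to\omega(E'/N)\big),$$
which is zero by Corollary~\ref{skr}. For $q\ge1$ we get
$\Ext^{q+1}_{\An}(\Pi,N)=\Ext^q_{\An}(\Pi,E'/N)$, and we conclude by induction on $q$.

Taking $N=\Pi$ and using Sect.~\ref{sss:Pi} proves the proposition, and with it Main
Theorem~\ref{mt1}. \qed

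\section{The $I^0$-equivariant categories}\label{s:iw}

In this section we prove Main Theorem~\ref{mt2}. By Main Theorem~\ref{mt1}, the ind-extension
$\Gamma_X:\bD_X\to\bC$ is fully faithful, since it preserves compact objects. It sends $\bB$ into
$\bC^{I^0}$.

\ssec{}\label{ss:verma}

For $w\in W$ put $m_w=r^*j_{w,!}$. By \cite{BB}, the objects $\BM_w=\Gamma_X(m_w)$ are the modules
induced from the Verma modules over $\fg$ with trivial central character.

Every non-zero $I^0$-integrable $N\in\An$ receives a non-zero map from some $\BM_w$. Indeed,
$N^{t\fg[[t]]}$ is a non-zero $\fn$-integrable $\fg$-module. It has trivial central character by (Z2),
so it contains a highest weight vector. Consequently:
\begin{itemize}
\item[$(*)$] If $N\in D^+(\An)^{I^0}$ and every $\RHom(\BM_w,N)$ lies in degrees $\ge c$, then
$N\in\bC^{\ge c}$.
\end{itemize}
Call $M\in\bB$ \emph{positive} if every $\RHom(m_w,M)$ lies in degrees $\ge0$. We shall show that
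positive objects are coconnective in both $\bD_X$ and $\bC$.

\ssec{}

The first lemma is a variant of a bound in \cite[Sect. 2]{FG}. The second uses the support argument of
\cite[Lemma 15]{AB}, as do \cite[Sect. 25]{FG} and \cite{BL}.

\begin{lem}\label{ampl}
If $F$ lies in the heart of $\bH$, then $F\star J_\nu\in\bH^{\le d}$ and $J_\nu\star F\in\bH^{\ge-d}$
for all $\nu$.
\end{lem}

\begin{proof}
By Serre's theorem, every equivariant vector bundle on $\cG/\cB$ is a subbundle of some
$V\otimes\CL^\mu$ with $V\in\on{Rep}(\cG)$ and $\mu$ dominant. Iterating, we get an exact sequence
$$0\to\CL^\nu\to\CE^0\to\dots\to\CE^d\to\CE'\to0$$
with each $\CE^k$ of this form. Since $\Ext^{d+1}_{\cB}=0$, the bundle $\CL^\nu$ is a direct summand of
the complex $\CE^\bullet$ in the derived category.

By Sect.~\ref{ss:std}, $F\star Z_V\star J_\mu\in\bH^{\le0}$, which gives the first assertion. The second
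follows in the same way from the dual complex, since $J_{-\mu}\star Z_{V^*}\star F\in\bH^{\ge0}$.
\end{proof}

\begin{lem}\label{supp}
Let $M\in\bB$ be positive. Let $F\in\bD^f$ satisfy $F\star J_\nu\in\bD^{\le c}$ for all $\nu$. Then
$\RHom(r^*F,M)$ lies in degrees $\ge-c$.
\end{lem}

\begin{proof}
Choose a finite Bruhat-closed set $\Omega$ whose cells cover the support of $F$. Choose $\lambda$
dominant and so large that every element of $\Omega\, t_{-\lambda}$ has the form $wt_{-\mu}$ with
$w\in W$ and $\mu$ dominant. Put $F'=F\star J_{-\lambda}$.

By base change, $\RHom(F',j_{x,*})=\RHom(F,j_{x,*}\star j_{t_\lambda,*})$ vanishes unless
$IxIt_\lambda I$ meets $IyI$ for some $y\in\Omega$. In that case
$$x\in IyIt_{-\lambda}I\subset\bigcup_{y'\le y}Iy't_{-\lambda}I,$$
so $x=wt_{-\mu}$ as above. Then $r^*j_{x,!}\simeq m_w$ by \eqref{len1} and \eqref{Jinv}.

By \eqref{Jinv}, $\RHom(r^*F,M)\simeq\RHom(F',r_*M)$. The object $r_*M$ is $I^0$-equivariant. Filter its
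$!$-restriction to a Schubert variety containing the support of $F'$ by cells. This exhibits our complex
as a finite successive extension of the complexes
$$\RHom(F',j_{x,*})\otimes\RHom(r^*j_{x,!},M).$$
The first factor lies in degrees $\ge-c$. Whenever it is non-zero, the second lies in degrees $\ge0$.
\end{proof}

\ssec{}

The next proof uses approximation of $X$ by schemes of finite type, as in \cite[Sect. 14]{FG}.

\begin{prop}\label{leftex}
If $M\in\bB$ is positive, then $\Gamma_X(M)\in\bC^{\ge0}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{ampl} and~\ref{supp}, every $\RHom(j_{x,!},r_*M)$ lies in degrees $\ge-d$. So
$r_*M\in\bD^{\ge-d}$, and $\Gamma_X(r^*r_*M)=\Gamma(r_*M)$ is bounded below.

Let $q_n:X\to X_n=\mathbb A^n$ be the projection to the first $n$ coordinates. For large $n$, the map $r$
factors through a smooth map $X_n\to Y$. Put $M_n=q_n^*q_{n*}M$, formed using the base change of $\bD$
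to $X_n$. Then $M=\on{colim}M_n$. Since $\sZ$ is free over $\CO(X_n)$, the object $r_*M_n$ is a direct
sum of copies of $r_*M$. So $M_n$ is positive.

Quasi-coherent complexes on the affine scheme $X\times_YX$ act on $\bB$ by integral transforms. The
structure sheaf acts as $r^*r_*$, and the structure sheaf of $X\times_{X_n}X$ acts as $q_n^*q_{n*}$. The
latter sheaf is perfect, because it is a flat pull-back of the structure sheaf of the diagonal in the
smooth variety $X_n\times_YX_n$. On an affine scheme, every perfect complex lies in the thick
subcategory generated by $\CO$. Hence $M_n$ lies in the thick subcategory generated by $r^*r_*M$.

So $\Gamma_X(M_n)$ is bounded below. By full faithfulness and $(*)$, it lies in $\bC^{\ge0}$. Now pass to
the colimit.
\end{proof}

\ssec{Proof of Main Theorem~\ref{mt2}}

Equip $\bB$ with the t-structure whose connective part is generated by the $m_w$. Its coconnective
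objects are the positive ones, and by Lemma~\ref{supp} they lie in $\bD_X^{\ge0}$.

Write any $\nu$ as $\mu-\lambda$ with $\lambda,\mu$ dominant. Then
$j_{w,!}\star J_\nu=j_{wt_{-\lambda},!}\star J_\mu\in\bD^{\le0}$, so $m_w\in\bD_X^{\le0}$. Thus
$\bB\to\bD_X$ is t-exact. In other words, $\bB$ is stable under truncation and our t-structure is the
induced one.

The functor $\Gamma_X:\bB\to\bC$ is right t-exact because the $\BM_w$ lie in the heart. It is left
t-exact by Proposition~\ref{leftex}. It remains to see that its image contains every
$N\in D^+(\An)^{I^0}$, and we may assume $N\in\bC^{\ge0}$.

Let $M\in\bB$ be the value at $N$ of the right adjoint of $\Gamma_X|_\bB$. Then
$\RHom(m_w,M)=\RHom(\BM_w,N)$, so $M$ is positive. Hence the cone of $\Gamma_X(M)\to N$ lies in
$D^+(\An)^{I^0}$. By full faithfulness it is right orthogonal to all shifts of the $\BM_w$. By $(*)$ it
is zero. \qed

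\section{Miura opers}\label{s:miura}

In this section we prove Main Theorem~\ref{mt3}. As in \cite{FG}, it follows from Main
Theorem~\ref{mt2} by base changing Bezrukavnikov's equivalence.

\ssec{}

Let $\on{pr}:\St/\cG\to Y$ be the projection. Let $\CL_1^\lambda$ be the pull-back of $\CL^\lambda$
through the factor $\widetilde{\check\fg}$.

\begin{thm}[{\cite[Theorem 1]{Be}; see \cite[Theorem 4]{BL}}]\label{Bez}
There is an equivalence $\beta$ over $Y$ from the $I^0$-equivariant part of $\bD^f$ to
$D^b(\Coh(\St/\cG))$. For $F\in\bH$ it satisfies
$$\Delta\star J_\lambda\star F\simeq\Delta\star\sF\big(\on{pr}_*(\beta(F)\otimes\CL_1^\lambda)\big).$$
\end{thm}

We also use \cite[Proposition 1]{BL}: an object $\CE\in\Perf(Y)$ lies in degrees $\le0$ if and only if
$\Delta\star\sF(\CE)\star J_\nu\in\bD^{\le0}$ for all $\nu$. In particular, the equivalence of
Theorem~\ref{AB} is right t-exact, so its inverse is left t-exact.

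\begin{lem}\label{betaampl}
Both $\beta$ and $\beta^{-1}$ send objects in degrees $\le0$ to objects in degrees $\le d$.
\end{lem}

\begin{proof}
Irreducible $I^0$-equivariant D-modules are $I$-equivariant. Let $F$ be one, and let $\lambda$ be
dominant. By Lemma~\ref{ampl} and Sect.~\ref{ss:std},
$$\Delta\star J_\lambda\star F\in\bD^{\ge-d},\qquad
\Delta\star J_\lambda\star F\star J_\nu\in\bD^{\le d}\quad\text{for all }\nu.$$
Hence $\on{pr}_*(\beta(F)\otimes\CL_1^\lambda)$ lies in degrees $[-d,d]$. For regular $\lambda$ the bundle
$\CL_1^\lambda$ is relatively ample, so Serre vanishing shows that $\beta(F)$ lies in degrees $[-d,d]$.
The upper bound is the assertion for $\beta$. The lower bound gives the assertion for $\beta^{-1}$ by
orthogonality.
\end{proof}

\ssec{Proof of Main Theorem~\ref{mt3}}

Base changing $\beta$ identifies $\bB$ with the category $\bB'$ of $r_*\CO_X$-modules in the
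ind-completion of $D^b(\Coh(\St/\cG))$.

Tensoring with $r_*\CO_X$ is t-exact on this ind-completion. Indeed, it has finite amplitude by the
resolution in the proof of Lemma~\ref{Rbound}. On bounded below objects, which form
$D^+(\QCoh(\St/\cG))$, it is exact because $r$ is flat. So $\bB'$ has a t-structure for which the
forgetful functor is t-exact. Its connective part is generated by the pull-backs $r^*\CE$ of coherent
sheaves. Since $\MOp\to\St/\cG$ is affine, its bounded below part is $D^+(\QCoh(\MOp))$.

By Lemma~\ref{betaampl}, the generators $m_w$ of $\bB^{\le0}$ go to $\bB'^{\le d}$. Conversely, for a
coherent sheaf $\CE$ and every $\nu$,
$$\beta^{-1}(\CE)\star J_\nu=\beta^{-1}(\CE\otimes\on{pr}^*\CL^\nu)\in\bD^{\le d}.$$
So $r^*\CE$ goes to $\bB^{\le d}$. By orthogonality, the equivalence $\bB\simeq\bB'$ and its inverse
also send coconnective objects to degrees $\ge-d$. In particular they match the bounded below parts.
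Composing with the t-exact equivalence of Main Theorem~\ref{mt2} finishes the proof. \qed

\end{document}
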